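# Finite-Energy Waves and Kinks in Lattices with Long-Range Interactions

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove that the Benjamin–Ono equation describes the long waves of finite energy in a class of one-dimensional lattices with long-range interactions. The data need no smoothness or spatial decay, and the lattice need not be integrable. For waves of width $1/h$, the approximation holds in the energy norm up to times $o(h^{-2-1/200})$, a power of $h$ beyond the natural time $h^{-2}$. In a weaker norm it holds uniformly over all states of energy $O(h)$. Moving kinks therefore persist over these times, through collisions and in a background of short phonons.

## 1 Introduction

Our subject is the passage from a chain of particles with long-range forces to a nonlocal continuum equation. When the couplings decay like the inverse fourth power of the distance, waves of amplitude $h$ and width $1/h$ are expected to obey the Benjamin–Ono equation on the time scale $h^{-2}$. Ioannidou, Pouget and Aifantis [1] obtained this equation by a formal expansion, chose lattice coefficients to match it, and followed the resulting kinks numerically. Other formal derivations appear in [2, 3].

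The closest rigorous result is that of Wright [4]. He justified the long-wave limit of lattices with power-law forces, for one-directional waves with $H^6$ profiles and on the natural time scale. In his family, the Benjamin–Ono equation corresponds to the integrable Calogero–Moser chain. Exact solitary waves of power-law lattices were constructed in [3, 5].

More is known for nearest-neighbour chains, whose limit is the Korteweg–de Vries equation. Koch and Liu [6] treat $L^2$ data with the error measured in $H^{-1}$. Hong and Jang [7] treat $H^s$ data, $s>0$, with the error measured in $L^2$. Both bounds grow exponentially in time, so they pass the natural time scale by a logarithm. They rest on contraction estimates, which are known to fail for the Benjamin–Ono equation [8].

Here we prove the Benjamin–Ono limit for all finite-energy data, with waves running in both directions, and with an error bound that grows only polynomially in time. There are two ingredients. The first is a lattice version of Kato's local smoothing estimate [9], related to Mizumachi's virial inequality [10]. The second is a stability estimate derived from Gérard's explicit formula [11]. On the circle, that formula has been used to analyse numerical schemes, with constants linear in time [12] and for $L^2$ data [13].

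Section 2 describes the lattice, and Section 3 states and proves the approximation theorem. Section 4 examines which interaction coefficients are covered, including those of [1]. Section 5 applies the result to kinks.

## 2 The Lattice Model

We take unit masses and unit spacing, and the Lagrangian
$$
\mathcal L=\sum_n\Big[\tfrac12\dot u_n^2-\sum_{m\ge1}\Big(\tfrac12\Psi(m)(u_{n+m}-u_n)^2+U_m\big(\tfrac{u_{n+m}-u_n}{m}\big)\Big)\Big],\tag{1}
$$
with $\sum|\Psi(m)|<\infty$. The model of [1] has $U_1(s)=k_3s^3/3$ and $U_m=0$ for $m\ge2$. The dispersion relation is
$$
\omega(k)^2=2\sum_{m\ge1}\Psi(m)(1-\cos mk).\tag{2}
$$
We use three assumptions.

- **(H1)** $\omega\in C^3[0,\pi]$, $\omega>0$ on $(0,\pi]$, and $\omega(k)=ck-\beta k^2+O(k^3)$ as $k\downarrow0$, with $c,\beta>0$.
- **(H2)** $U_m(0)=U_m'(0)=U_m''(0)=0$, and $\|U_m\|_{C^4}\le Cm^{-2}$ on a fixed neighbourhood of $0$. With $\kappa_m=U_m'''(0)/2$, the sum $\kappa=\sum_m\kappa_m$ is nonzero.
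- **(H3)** $|\omega'(k)|<c$ for $0<k\le\pi$, and $\omega'(\pi)=0$.

Assumption (H3) says that phonons are slower than sound, and that $\omega$ has no corner at the edge of the Brillouin zone.

Put $p(n)=\dot u_n$ and $r(n+\frac12)=u_{n+1}-u_n$. As in the quasicontinuum description of [1], we identify a sequence on $\mathbb Z$ or $\mathbb Z+\frac12$ with its interpolant having spectrum in $[-\pi,\pi]$. This identification preserves the $L^2$ norm, which we denote by $\|\cdot\|$.

Let $D=-i\partial$ and $\Omega(k)=\operatorname{sgn}(k)\,\omega(|k|)$, and set
$$
\Lambda=\frac{\Omega(D)}{2\sin(D/2)},\qquad y=\Lambda r .
$$
By (H1), the symbol of $\Lambda$ is positive, continuous, piecewise $C^2$ and equal to $c+O(|k|)$. Hence $\Lambda^{-1}$ is a lattice convolution whose kernel is $O(j^{-2})$.

Let $(M_mr)(n)=(u_{n+m}-u_n)/m$, the average of $r$ over $m$ consecutive bonds. The equations of motion become
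$$
\dot y=i\Omega(D)p,\qquad \dot p=i\Omega(D)y+2i\sin(D/2)f,\qquad f=\sum_mM_m^*U_m'(M_mr).\tag{3}
$$
They conserve the energy
$$
E=\tfrac12\|p\|^2+\tfrac12\|y\|^2+\sum_{m,n}U_m\big((M_mr)(n)\big).\tag{4}
$$
The last term is $O(\|y\|^3)$, so small data in $\ell^2\times\ell^2$ give global solutions.

## 3 The Continuum Approximation

### 3.1 The Right- and Left-Moving Waves

For small $h>0$, define the profiles $a^\pm(\tau,X)$ by
$$
\tfrac12(y\mp p)(t,x)=\gamma h\,a^\pm\big(\beta h^2t,\;h(\pm x-ct)\big),\qquad \gamma=2c^2\beta/\kappa .\tag{5}
$$
This is an exact change of variables. Any two real $L^2$ functions with spectrum in $[-\pi/h,\pi/h]$ can serve as initial profiles. If $\|a^\pm(0)\|\le R$, then $E=O(h)$, and (4) gives, for all $\tau$,
$$
\sum_\pm\|a^\pm(\tau)\|^2=\sum_\pm\|a^\pm(0)\|^2+O(h^{1/2}).\tag{6}
$$

We compare the profiles with solutions of the Benjamin–Ono equation
$$
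\partial_\tau v=\partial_X(|D|v-v^2).\tag{7}
$$
Its flow $S(\tau)$ is continuous on real $L^2$, conserves the $L^2$ norm and preserves $H^\infty$ [14].

**Theorem 1.** *Assume (H1)–(H3) and fix $R>0$. There are $h_0,C>0$ with the following properties. Let $0<h\le h_0$, let a lattice solution satisfy $\|a^\pm(0)\|\le R$, and let $v^\pm$ solve (7) with $\|v^\pm(0)\|\le R$. Put $\eta^\pm=\|a^\pm(0)-v^\pm(0)\|_{H^{-1}}$.*

*(a) For all $\tau\ge0$,*
$$
\big\|e^{-|D|}\big(a^\pm(\tau)-v^\pm(\tau)\big)\big\|_{L^\infty}\le C(1+\tau)^2h^{1/80}+C(1+\tau)\eta^\pm .\tag{8}
$$

*(b) Let $v^\pm$ be fixed, and suppose that $a^\pm(0)\to v^\pm(0)$ in $L^2$ as $h\to0$. If $T_h\ge1$ satisfies*
$$
T_h^{5/2}h^{1/80}+T_h^{3/2}(\eta^++\eta^-)\to0,
$$
*then*
$$
\sup_{0\le\tau\le T_h}\|a^\pm(\tau)-v^\pm(\tau)\|\to0 .\tag{9}
$$

In (a) one may take $v^\pm(0)=a^\pm(0)$. The estimate then applies, with $\eta^\pm=0$, to every state of energy $O(h)$.

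From now on, $\lesssim$ allows constants that depend only on the lattice and on $R$. Rescaling $t$ and $u$ leaves the profiles unchanged, so in the proofs we assume $c=1$ and $\kappa=2\beta$, which gives $\gamma=1$. The reflection $u_n\mapsto-u_{-n}$ exchanges $a^+$ and $a^-$, so it is enough to study $a=a^+$.

### 3.2 The Benjamin–Ono Equation

Let $\Pi$ be the projection onto $L^2_+$, the functions with spectrum in $[0,\infty)$. For real $q\in H^\infty$, define on $L^2_+$
$$
L_qF=DF-\Pi(qF),\qquad \widehat{GF}=i\partial_\xi\widehat F,\qquad I_+F=\widehat F(0+),\qquad A_q=G-2\tau L_q .
$$
We quote the following facts from Gérard [11]. The operator $-iA_q$ is maximally dissipative on $\mathcal D=\{F:e^{i\tau\xi^2}\widehat F\in H^1(0,\infty)\}$. Moreover,
$$
\Pi S(\tau)q\,(z)=\frac1{2\pi i}I_+(A_q-z)^{-1}\Pi q\quad(\operatorname{Im}z>0),\qquad [G,L_q]F=iF-\frac{i}{2\pi}(I_+F)\Pi q .\tag{10}
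$$
A direct computation gives, for $F\in\mathcal D$,
$$
\operatorname{Im}\langle A_qF,F\rangle=-\frac{|I_+F|^2}{4\pi},\qquad A_qF=XF+\frac{I_+F}{2\pi i}-2\tau L_qF,\tag{11}
$$
the second identity holding in the sense of distributions. For real $v$, write $\mathcal Ev=(e^{-|D|}v)(0)=2\operatorname{Re}\Pi v(i)$.

**Lemma 1.** *Let $q,\tilde q\in H^\infty$ be real with $\|q\|,\|\tilde q\|\le R$, and let $\tau\ge0$. Then $\mathcal E(S(\tau)q-S(\tau)\tilde q)=\int\Gamma\,(q-\tilde q)\,dX$ for a function $\Gamma$ satisfying*
$$
\|\Gamma\|_{H^1}\lesssim1+\tau,\qquad \|\Gamma\|_{L^2(|X|>K)}\lesssim(1+\tau)\big(K^{-1/2}+\tau/K\big)\quad(K\ge1).
$$

*Proof.* For $\tau=0$, $\Gamma$ is the Poisson kernel, so let $\tau>0$. By (11), both $(A_q-i)^{-1}$ and $I_+(A_q-i)^{-1}$ are bounded by absolute constants. Hence $I_+(A_q-i)^{-1}F=\langle F,\psi\rangle$ for some $\psi\in L^2_+$ with $\|\psi\|\lesssim1$.

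Let $\zeta=(A_{\tilde q}-i)^{-1}\Pi\tilde q$. Since $(A_q-i)\zeta=\Pi\tilde q+2\tau\Pi((q-\tilde q)\zeta)$, formula (10) gives the stated representation with
$$
\Gamma=\pi^{-1}\operatorname{Im}\big[(1-2\tau\zeta)\bar\psi\big].
$$

*Estimate of $\psi$.* Integrate by parts in $\langle(A_q-i)F,\psi\rangle=I_+F$, taking $\widehat F\in C_c^\infty[0,\infty)$. This shows that $\psi\in\mathcal D$, $(A_q+i)\psi=0$ and $I_+\psi=-2\pi i$. By (11),
$$
(X+i)\psi=1+2\tau L_q\psi .\tag{12}
$$
Also by (11), every $F\in\mathcal D$ satisfies
$$
\|F\|^2\le\|F\|\,\|(A_q+i)F\|+|I_+F|^2/4\pi .\tag{13}
$$

Apply (13) first to $F=D_\epsilon\psi$, where $D_\epsilon=D(1+\epsilon D)^{-1}$. Here $I_+F=0$. The commutator $[A_q,D_\epsilon]$ is bounded uniformly in $\epsilon$, because the symbol of $D_\epsilon$ is 1-Lipschitz and $\xi\hat q\in L^1$. Thus $\psi\in H^1$, and then $\psi$ lies in the domain of $G$.

The commutator formula in (10) now gives $(A_q+i)L_q\psi=i\psi-\Pi q$. In particular $L_q\psi\in\mathcal D$, and $I_+L_q\psi=-\int q\psi$. So (13) yields $\|L_q\psi\|\lesssim1$, uniformly in $\tau$. Since $\|D\psi\|\le\|L_q\psi\|+R\|\psi\|^{1/2}\|D\psi\|^{1/2}$, we obtain $\|\psi\|_{H^1}\lesssim1$.

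*Estimate of $\zeta$.* Put $s=I_+\zeta/2\pi i$. Then $\|\zeta\|+|s|\lesssim1$, and
$$
2\tau D\zeta=(X-i)\zeta+s+2\tau\Pi(\tilde q\zeta)-\Pi\tilde q .\tag{14}
$$
The function $\zeta_1=e^{-iX^2/4\tau}\big(\zeta+s/(X-i)\big)$ therefore lies in $H^1$, with
$$
\|\zeta_1\|\lesssim1,\qquad \|D\zeta_1\|\lesssim\tau^{-1}+1+\|\zeta\|_\infty .
$$
From $\|\zeta_1\|_\infty^2\le\|\zeta_1\|\|D\zeta_1\|$ we get $\|\zeta\|_\infty\lesssim1+\tau^{-1/2}$. Hence $\tau\|\zeta\|_\infty\lesssim1+\tau$.

*Conclusion.* These bounds control $\Gamma$ in $L^2$, and every term of $\partial_X\Gamma$ except $2\tau\bar\psi D\zeta$. By (12) and (14), that term equals
$$
\big(1+2\tau\overline{L_q\psi}\big)\zeta+\bar\psi\big(s+2\tau\Pi(\tilde q\zeta)-\Pi\tilde q\big),
$$
whose $L^2$ norm is $\lesssim1+\tau$. Finally, (12) gives $\|\psi\|_{L^2(|X|>K)}\lesssim K^{-1/2}+\tau/K$. ∎

Lemma 1 also controls approximate solutions. Let $w$ be real and of class $C^1([0,T];H^k)$ for every $k$, with $\|w\|\lesssim1$. Put $\mathcal R=\partial_\tau w-\partial_X(|D|w-w^2)$. Then
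$$
\big|\mathcal E\big(w(\tau)-S(\tau)w(0)\big)\big|\lesssim(1+T)\int_0^T\|\mathcal R\|_{H^{-1}}\,d\tau',\qquad 0\le\tau\le T.\tag{15}
$$
Indeed, consider the continuous function $s\mapsto\mathcal ES(\tau-s)w(s)$. By Lemma 1, its increment over $[s,s+\epsilon]$ is at most
$$
C(1+T)\|w(s+\epsilon)-S(\epsilon)w(s)\|_{H^{-1}}=C(1+T)\big(\epsilon\|\mathcal R(s)\|_{H^{-1}}+o(\epsilon)\big).
$$
Integrating this bound on the right Dini derivative gives (15).

**Lemma 2.** *For every $L^2$ solution $v$ of (7) and every $\epsilon>0$, there are $J,K$ such that, for all $\tau\ge0$,*
$$
\|1_{|D|>J}\,v(\tau)\|+\|v(\tau)\|_{L^2(|X|>K(1+\tau))}\le\epsilon .
$$

*Proof.* We prove two inequalities for $v=S(\tau)q$ with $q\in H^\infty$ and $\|q\|\le R$. Both extend to $L^2$ data by continuity of the flow.

For the frequency bound we follow Killip, Laurens and Vişan [15], who show that $\langle(L_v+\mu)^{-1}\Pi v,\Pi v\rangle$ is conserved for large $\mu$. Since $\|(D+\mu)^{-1}\|_{L^2_+\to L^\infty}\lesssim\mu^{-1/2}$, the operators $\mu(L_v+\mu)^{-1}$ and $\mu(D+\mu)^{-1}$ differ by $O(\mu^{-1/2})$. Conservation of $\|\Pi v\|$ then gives
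$$
\int_0^\infty\frac{\xi\,|\hat v(\tau)|^2}{\xi+\mu}\,d\xi\le\int_0^\infty\frac{\xi\,|\hat q|^2}{\xi+\mu}\,d\xi+C\mu^{-1/2}.
$$
Taking $J=\mu$ large makes the first term of the lemma small.

For the spatial bound, set $\mathcal UF(z)=(2\pi i)^{-1}I_+(A_q-z)^{-1}F$. For $F\in\mathcal D$, the Laplace formula for the resolvent shows that $\widehat{\mathcal UF}(s)=I_+e^{-isA_q}F$. By (11),
$$
\frac{d}{ds}\|e^{-isA_q}F\|^2=-\frac{|\widehat{\mathcal UF}(s)|^2}{2\pi},
$$
so $\mathcal U$ is a contraction of $L^2_+$. If $\widehat F\in C_c^\infty(0,\infty)$, then $I_+F=0$, and hence $X\mathcal UF=\mathcal UA_qF$. Since $\Pi v(\tau)=\mathcal U\Pi q$, it follows that
$$
\|\Pi v(\tau)\|_{L^2(|X|>K(1+\tau))}\le\|\Pi q-F\|+C(F,R)/K .
$$
Choose $F$ close to $\Pi q$, and then $K$ large. ∎

### 3.3 The Local Energy Balance

In the variable $X=h(x-t)$, the lattice fields live on two moving grids of spacing $h$. We write
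$$
(\mathsf y,\mathsf p,\mathsf r)=h^{-1}(y,p,r),\qquad \mathsf f=f/(\kappa h^2),
$$
so that $a=\frac12(\mathsf y-\mathsf p)$. Grid norms are defined by $\|F\|_j^j=h\sum|F|^j$, and Sobolev norms are those of the interpolant. A product with a grid function is formed on the grid and then interpolated. We have
$$
\|\mathsf y\|+\|\mathsf p\|+\|\mathsf r\|+\|\mathsf f\|_1\lesssim1,\qquad\|\mathsf r\|_\infty\lesssim h^{-1/2}.
$$

The Hausdorff–Young inequality gives, on a grid or on the line,
$$
\|F\|_4^2\lesssim\|F\|\,\|F\|_{H^{1/2}},\qquad \|F\|_4\lesssim\begin{cases}N^{-1/4}\|F\|_{H^{1/2}}&\text{if }\widehat F=0\text{ for }|\xi|<N/4,\\ N^{1/4}\|F\|&\text{if }\widehat F=0\text{ for }|\xi|>2N.\end{cases}\tag{16}
$$

For a scale $\ell\ge1$ and a centre $X_0\in\mathbb R$, let $g=(1+(X-X_0)^2/\ell^2)^{-1/2}$, and define $Y\ge1$ by
$$
Y^2=1+\||D|^{1/2}(g\mathsf y)\|^2+\||D|^{1/2}(g\mathsf p)\|^2+h^{-1}\|g\mathsf y+g\mathsf p\|^2 .
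$$
The last term measures the left-moving wave near $X_0$.

In lattice units, $g$ varies on the scale $d=\ell/h$. The commutator $[g,\Lambda^{-1}]$ therefore has norm $\lesssim\sum_{j\ge1}j^{-2}\min(1,j/d)\lesssim h^{1/2}$. Grid frequencies are at most $\pi/h$, so
$$
\|g\mathsf r\|_{H^{1/2}}\lesssim Y .\tag{17}
$$

**Lemma 3.** *Uniformly in $\ell$, $X_0$, $T$ and $h$, we have $\int_0^TY^2\,d\tau\lesssim\ell+T$.*

*Proof.* We work in lattice units. Let $\varphi=d\arctan\big((h(x-t)-X_0)/\ell\big)$, so that $\varphi_x=-\varphi_t=g^2$. The weighted energy
$$
I=\tfrac12\sum\varphi y^2+\tfrac12\sum\varphi p^2+\sum_{m,n}\tfrac12\big(\varphi(n)+\varphi(n+m)\big)U_m(M_mr)
$$
satisfies $|I|\lesssim dh=\ell$.

*Harmonic terms.* The kernel $W(j)$ of $i\Omega(D)$, with $j\in\mathbb Z+\frac12$, is real and odd. Integration by parts, using $\omega(0)=0$ and $\cos\pi j=0$, gives
$$
jW(j)=-\frac1{2\pi}\int_{-\pi}^\pi\omega'(|k|)e^{ikj}\,dk .
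$$
Two further integrations, using $\omega'(\pi)=0$, give $W(j)=O(|j|^{-3})$.

The harmonic contribution to $\dot I$ is
$$
\sum_{x,x'}\big(\varphi(x)-\varphi(x')\big)W(x-x')\,y(x)p(x')-\tfrac12\|gy\|^2-\tfrac12\|gp\|^2 .
$$
With $j=x-x'$, Taylor expansion about the midpoint gives
$$
|\varphi(x)-\varphi(x')-j\,g(x)g(x')|\lesssim\min(|j|^3/d^2,\,|j|).
$$
By Schur's test, replacing $\varphi(x)-\varphi(x')$ by $j\,g(x)g(x')$ costs $O(d^{-1}\|y\|\|p\|)=O(h^2)$. What remains is
$$
-\frac1{8\pi}\int_{-\pi}^{\pi}\Big[\big(1-\omega'(|k|)\big)|\widehat{gy}-\widehat{gp}|^2+\big(1+\omega'(|k|)\big)|\widehat{gy}+\widehat{gp}|^2\Big]dk .
$$
By (H1) and (H3), $1-\omega'\gtrsim|k|$ and $1+\omega'\gtrsim1$. This expression is therefore at most $-c_1h^2(Y^2-1)$ for some $c_1>0$.

*Anharmonic terms.* Their contribution to $\dot I$ is
$$
-\sum_{m,n}\Big[U_m'(M_mr)\,\frac{\varphi(n+m)-\varphi(n)}{m}\,\frac{p(n)+p(n+m)}2+\frac{g^2(n)+g^2(n+m)}2\,U_m(M_mr)\Big].
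$$
The terms with $m>d$ sum to $O(h^{3/2}/d)=O(h^2)$. For $m\le d$, the weight $g$ changes by a bounded factor along the bond. The inequalities of Young and Jensen, followed by (16) and (17), bound these terms by
$$
C\sum g^2(|r|^3+|p|^3)\lesssim h^2\big(\|g\mathsf r\|_4^2+\|g\mathsf p\|_4^2\big)\lesssim h^2Y .
$$

Altogether, $\dot I\le-\frac12c_1h^2Y^2+Ch^2$. Integrating, with $d\tau=\beta h^2dt$, proves the lemma. ∎

### 3.4 The Long-Time Evolution of the Waves

Fix a smooth even function $0\le\vartheta\le1$, equal to 1 on $[-1,1]$ and supported in $[-2,2]$. Set
$$
N=h^{-1/4},\qquad P=\vartheta(D/N),\qquad \alpha=Pa .
$$
By (3) and (5),
$$
\partial_\tau a=\frac{i\,(hD-\Omega(hD))}{\beta h^2}\,a-\frac{2i\sin(hD/2)}{h}\,\mathsf f .
$$
Expanding the two symbols and using $\|P\mathsf f\|\lesssim N^{1/2}$, we find
$$
\partial_\tau\alpha=\partial_X(|D|\alpha-P\mathsf f)+e_0,\qquad \|e_0\|_{H^{-1}}\lesssim hN^2=h^{1/2}.\tag{18}
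$$
The next lemma replaces $P\mathsf f$ by $\alpha^2$.

**Lemma 4.** *For every weight $g$ as above, the function $\rho=P\mathsf f-\alpha^2$ satisfies $\|g^2\rho\|_{L^2(\mathbb R)}\lesssim h^{1/16}Y^2$. Moreover, $\|g\alpha\|_{H^{1/2}(\mathbb R)}\lesssim Y$.*

*Proof.* Let $P_*=\vartheta(4D/N)$ and $\mathsf r_*=P_*\mathsf r$. The operators $P$ and $P_*$ have Schwartz kernels of width $1/N$, and $|g'|\le1$. For a grid function $F$ with $\|F\|\lesssim1$, the commutator $gPF-P(gF)$ is therefore $O(N^{-1})$ in $L^2$ and $O(N^{-1/2})$ in $L^\infty$, both on the grid and on the line. It is also $O(1)$ in $H^1(\mathbb R)$. By interpolation it is $O(N^{-3/4})$ in $L^4$ and $O(N^{-1/2})$ in $H^{1/2}(\mathbb R)$. The same bounds hold for $P_*$.

Together with (16) and (17), this proves the estimate of $g\alpha$. It also gives
$$
\|g\mathsf r\|_4+\|g\mathsf r_*\|_4\lesssim Y,\qquad \|g(\mathsf r-\mathsf r_*)\|_4\lesssim N^{-1/4}Y\tag{19}
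$$
on the grid, and $\|g\mathsf r_*\|_{L^4(\mathbb R)}\lesssim Y$.

Next, write
$$
\alpha-\mathsf r_*=(P-P_*)\mathsf r+P(\mathsf y-\mathsf r)-\tfrac12P(\mathsf y+\mathsf p).
$$
After multiplication by $g$, the three terms have $L^4(\mathbb R)$ norms $\lesssim N^{-1/4}Y$, $hN^{5/4}$ and $N^{1/4}h^{1/2}Y+N^{-3/4}$, respectively. Hence
$$
\|g^2(\mathsf r_*^2-\alpha^2)\|\lesssim N^{-1/4}Y^2 .
$$

It remains to compare $P\mathsf f$ with $\mathsf r_*^2$. Define
$$
B(F)=\sum_{m\le h^{-1/2}}\frac{\kappa_m}{\kappa}\,M_m^*\big[(M_mF)^2\big].
$$
The comparison has three steps.

1. By (H2), $\|\mathsf f-B(\mathsf r)\|_1\lesssim h^{1/2}+h\|\mathsf r\|_\infty\lesssim h^{1/2}$. Thus $\|P(\mathsf f-B(\mathsf r))\|\lesssim h^{1/2}N^{1/2}$.

2. The averages in $B$ extend over distances at most $1$ in $X$, and $g(X)\lesssim(1+|X-X'|)g(X')$. So (19) and Hölder's inequality give $\|g^2P(B(\mathsf r)-B(\mathsf r_*))\|\lesssim N^{-1/4}Y^2$.

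3. The operators $M_m$ and $M_m^*$ have symbols $1+O(hm|\xi|)$, and $\|\mathsf r_*\|_\infty\lesssim N^{1/2}$. Thus $\|B(\mathsf r_*)-\mathsf r_*^2\|\lesssim h^{1/2}N^{3/2}$. Since $\mathsf r_*^2$ has spectrum in $[-N,N]$, we also have $P(\mathsf r_*^2)=\mathsf r_*^2$.

All these errors are $\lesssim h^{1/16}Y^2$. ∎

Lemma 4 is only local, whereas (15) needs a residual that is small on the whole line. We therefore cut $\alpha$ off in space, at a place where little energy passes.

*Proof of Theorem 1(a).* By translation it suffices to estimate the value at $X=0$. Put $T=1+\tau$ and $\ell=h^{-1/80}$. We may assume $T\le\ell$, since otherwise (8) follows from the $L^2$ bounds.

For $X_0\in[\ell^4,2\ell^4]$, let $g_\pm$ be the weights of scale $\ell$ centred at $\pm X_0$. Averaging over $X_0$, we can choose it so that
$$
\sum_\pm\int_0^T\|g_\pm\alpha\|^2\,d\tau'\lesssim T\ell^{-3}.\tag{20}
$$
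Let $0\le\chi\le1$ equal 1 on $[-X_0,X_0]$ and vanish for $|X|\ge X_0+\ell$. We take its two transitions to be translates of fixed smooth profiles, dilated by $\ell$. Then $\|(|\xi|+\xi^2)\hat\chi\|_{L^1}\lesssim\ell^{-1}$.

By (18), the residual of $w=\chi\alpha$ is
$$
\mathcal R=[\chi,\partial_X|D|]\alpha+\chi'\alpha^2+\chi e_0-\chi\,\partial_X\rho-\partial_X\big((\chi-\chi^2)\alpha^2\big).
$$
The first three terms are $O(\ell^{-1})$ in $H^{-1}$. For the first, use
$$
\big|\xi|\xi|-\xi'|\xi'|\big|\le|\xi-\xi'|\,(2|\xi|+|\xi-\xi'|).
$$
For the second, use the embedding $L^1\subset H^{-1}$, and for the third use (18).

For the fourth term, apply Lemmas 3 and 4 with the weight of scale $\ell^4$ centred at $0$:
$$
\int_0^T\|\chi\,\partial_X\rho\|_{H^{-1}}\,d\tau'\lesssim\int_0^T\|\rho\|_{L^2(|X|\le3\ell^4)}\,d\tau'\lesssim h^{1/16}\ell^4=\ell^{-1}.
$$

For the last term, note that $\chi-\chi^2\lesssim g_+^2+g_-^2$. By (16), (20) and Lemmas 3 and 4,
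$$
\int_0^T\|(\chi-\chi^2)\alpha^2\|\,d\tau'\lesssim\sum_\pm\int_0^T\|g_\pm\alpha\|\,\|g_\pm\alpha\|_{H^{1/2}}\,d\tau'\lesssim(T\ell^{-3})^{1/2}\ell^{1/2}=T^{1/2}\ell^{-1}.
$$
Hence (15) gives $|\mathcal E(w(\tau)-S(\tau)w(0))|\lesssim T^2/\ell$.

We now remove the cutoffs. We have $a-w=(1-P)a+(1-\chi)\alpha$. The first summand is $O(N^{-1})$ in $H^{-1}$. The second is bounded in $L^2$ and vanishes for $|X|\le\ell^4$. Lemma 1, used at the times $0$ and $\tau$, therefore gives
$$
|\mathcal E(a(\tau)-w(\tau))|+|\mathcal E(S(\tau)a(0)-S(\tau)w(0))|\lesssim T\big(N^{-1}+\ell^{-2}+T\ell^{-4}\big)\lesssim T/\ell .
$$
Finally, the $H^{-1}$ Lipschitz bound implied by Lemma 1 extends to $L^2$ data by continuity. So $|\mathcal E(S(\tau)a(0)-v^+(\tau))|\lesssim T\eta^+$, and (8) follows. ∎

*Proof of Theorem 1(b).* By (6) and conservation of $\|v^\pm\|$, we have, uniformly in $\tau$,
$$
\sigma(\tau):=\sum_\pm\|a^\pm-v^\pm\|^2=o(1)-2\sum_\pm\langle a^\pm-v^\pm,v^\pm\rangle .\tag{21}
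$$
Given $\epsilon>0$, take $J,K$ from Lemma 2 for $v=v^+$, and put
$$
v_\epsilon=\vartheta(D/J)\big(1_{|X|\le K(1+\tau)}\,v\big).
$$
Then $\|v-v_\epsilon\|\le\epsilon$. The symbol $e^{|\xi|}\vartheta(\xi/J)$ lies in $H^1$, so its kernel is integrable. Consequently $\|e^{|D|}v_\epsilon\|_{L^1}\le C_\epsilon(1+\tau)^{1/2}$.

Writing $\langle a-v,v_\epsilon\rangle=\langle e^{-|D|}(a-v),e^{|D|}v_\epsilon\rangle$ and using (8), we obtain, for $\tau\le T_h$,
$$
|\langle a-v,v\rangle|\le C\epsilon+C_\epsilon\big(T_h^{5/2}h^{1/80}+T_h^{3/2}\eta^+\big).
$$
The same estimate holds for the other sign. Let $h\to0$ and then $\epsilon\to0$ in (21). ∎

## 4 The Admissible Interaction Coefficients

Write $\delta$ for the product $\varepsilon\alpha$ of the parameters in [1]. The continuum force constant found there is $-c^2\delta_0''-6\delta/(\pi x^4)$, where $\delta_0$ is the Dirac mass. It can be transferred to the lattice in two ways. Both give $\beta=\delta/2c$.

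**Sampling at the lattice points.** For $c^2\ge\pi\delta$, take
$$
\Psi(m)=(c^2-\pi\delta)\,1_{m=1}+\frac{6\delta}{\pi m^4}.\tag{22}
$$
All these coefficients are positive. Summing (2) gives $\omega^2=\omega_1^2+\omega_2^2$ on $[0,\pi]$, where
$$
\omega_1=2\sqrt{c^2-\pi\delta}\,\sin\frac k2,\qquad \omega_2=\sqrt{\frac{\delta}{4\pi}}\;k(2\pi-k).
$$
Thus (H1) holds. Also $\omega'^2\le\omega_1'^2+\omega_2'^2$, and the right side is less than $c^2$ on $(0,\pi]$ and vanishes at $\pi$. So (H3) holds, and Theorem 1 applies with any anharmonic terms satisfying (H2).

The Calogero–Moser chain of [4] is the special case $\Psi(m)=6m^{-4}$, $U_m(s)=m^{-2}[(1+s)^{-2}-1+2s-3s^2]$.

**Band-limited sampling.** The choice made in [1] is
$$
\Psi(m)=(3\pi\delta-2c^2)\frac{(-1)^m}{m^2}+\frac{6\delta}{\pi}\,\frac{1-(-1)^m}{m^4},\tag{23}
$$
for which $\omega^2=c^2k^2-\delta k^3$ on $[0,\pi]$. Assumption (H1) holds when $\pi\delta<c^2$. For $\pi\delta>c^2$ the rest state is linearly unstable.

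Assumption (H3) holds exactly when $3\pi\delta=2c^2$, that is, when the alternating $m^{-2}$ tail vanishes. Otherwise $\omega$ has a corner at $k=\pi$, and our proof of Lemma 3 fails. For those coefficients the standard relative energy method gives a weaker result, which is still enough to justify the expansion of [1] for wide kinks.

**Proposition 2.** *Assume (H1) and (H2), with $U_m=0$ for $m\ge2$. If $v^\pm(0)\in H^2$ and $a^\pm(0)\to v^\pm(0)$ in $L^2$, then (9) holds with $T_h=T$, for every fixed $T$.*

*Proof.* Equations (18) and (21) did not use (H3). Let $v=v^+$, and recall that $v^\pm\in C([0,T];H^2)$. Let $b$ and $\tilde v$ denote $a^-$ and $v^-$ evaluated at $-X-2\tau/(\beta h)$. In what follows, $o(1)$ terms in a derivative are understood in $L^1(0,T)$.

Since $\|\mathsf f-\mathsf r^2\|_1\lesssim h^{1/2}$, equations (7) and (18) give
$$
\frac d{d\tau}\langle\alpha,v\rangle=h\sum\mathsf r^2\,Pv_X-2\langle a,vv_X\rangle+o(1).
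$$
Put $V=P(v+\tilde v)$. As $\mathsf r=\Lambda^{-1}(a+b)$, we have $\|\mathsf r-V\|^2\lesssim\sigma+o(1)$. Since $Pv_X$ is bounded, $\mathsf r^2$ may be replaced in the sum by $(2\mathsf r-V)V$, with error $O(\sigma)+o(1)$. The new summand has spectrum inside $(-2\pi/h,2\pi/h)$, so the sum equals the corresponding integral.

For each $\tau>0$ the two waves separate, so $\|\tilde vv_X\|\to0$ boundedly. Using also $\int v^2v_X=0$ and the strong convergence $\Lambda^{-1}\to1$, we obtain
$$
\frac d{d\tau}\langle\alpha,v\rangle=\langle Pb,\partial_X(v^2)\rangle+O(\sigma)+o(1).
$$
By (18) for $a^-$,
$$
\partial_XPb=\tfrac12\beta h\,\partial_\tau Pb+O(h)\quad\text{in }H^{-2}.
$$
An integration by parts in $\tau$ shows that the time integral of $\langle Pb,\partial_X(v^2)\rangle$ is $O(h)$. Treating the other sign in the same way, (21) becomes $\sigma(\tau)\le o(1)+C\int_0^\tau\sigma$. Gronwall's inequality completes the proof. ∎

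## 5 Moving Kinks

Assume (H1)–(H3), and let $v^\pm$ be any two $L^2$ solutions of (7). Start the lattice from $a^\pm(0)=1_{|D|\le\pi/h}\,v^\pm(0)$, so that $\eta^\pm=O(h)$. Theorem 1(b) then applies with any $T_h=o(h^{-1/200})$.

By the frequency bound in Lemma 2, $\Lambda^{-1}$ may be replaced by $1/c$ in $r=\Lambda^{-1}y$. Hence, uniformly for $0\le t\le o(h^{-2-1/200})$,
$$
\Big\|r(t,x)-\frac{2c\beta}{\kappa}\,h\sum_\pm v^\pm\big(\beta h^2t,\,h(\pm x-ct)\big)\Big\|_{L^2_x}=o(h^{1/2}).\tag{24}
$$
The waves themselves have norm of order $h^{1/2}$, so the error carries a vanishing fraction of the energy. We note three cases.

**A single kink.** Take $v^+=2/(1+(X-\tau)^2)$ and $v^-=0$. The approximate strain in (24) is then the derivative of
$$
u=\frac{4c\beta}{\kappa}\arctan\big[h\big(x-(c+\beta h)t\big)\big].
$$
For $\beta=\delta/2c$ and $\kappa=k_3$, this is the kink of [1], whose ratio $\nu/\alpha$ is our $h$. For the coefficients (23), Proposition 2 gives (24) on the natural time scale whenever $\pi\delta<c^2$.

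**Collisions.** Take multi-solitons for $v^+$ and $v^-$. Then (24) shows that overtaking and head-on collisions of lattice kinks are elastic to leading order.

**A phonon background.** Add to either initial state arbitrary waves of energy $O(h)$ with wave numbers $|k|\ge h^{79/80}$. Then $\eta^\pm=O(h^{1/80})$. By Theorem 1(a), the profiles smoothed on the scale of the kink width still follow $v^\pm$ for $t=o(h^{-2-1/160})$. This remains true when the phonons carry a fixed multiple of the energy of the kinks, however large.

## 6 Concluding Remarks

For lattices satisfying (H1)–(H3), the Benjamin–Ono description holds throughout the energy space and outlasts its natural time scale by a power of the wave width. The only conservation law of the lattice used in the proof is that of energy. Integrability enters only through the limiting equation.

We have not optimised the exponents $1/80$ and $1/200$. All the results concern wide waves on a fixed lattice of infinite range. They say nothing about kinks a few sites wide, or about the finite-range truncations simulated in [1]. It remains open whether Theorem 1 extends to dispersion relations with a corner at the zone edge, such as (23) with $3\pi\delta\ne2c^2$.
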